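\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Hyp}[Lemma]{Hypothesis}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\com}[2]{[\![#1,#2]\!]}

\title{\vspace{-1cm}\hfill{\normalsize MSC2020 20D30, 20E15}\\[1cm]
\bfseries Nonisomorphic finite perfect groups with isomorphic subgroup lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
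A group is determined by its subgroup lattice if every group with an isomorphic subgroup lattice is isomorphic to it. Finite nonabelian simple groups have this property. We prove that it fails for finite perfect groups with trivial centre, even when the orders and the conjugacy classes of subgroups are also given. It also fails for finite groups with trivial solvable radical.
\end{abstract}

\section*{Introduction}

All groups in this paper are finite. We write $\Sub(G)$ for the lattice of subgroups of a group $G$, and say that $G$ is {\it determined by its subgroup lattice} if $\Sub(G)\simeq\Sub(H)$ implies $G\simeq H$. A group is {\it perfect} if it equals its derived subgroup, and {\it semisimple} if it has no nontrivial solvable normal subgroup. The {\it table of marks} of $G$ records the number of fixed points of $X$ on $G/Y$, where $X$ and $Y$ run over the subgroups of $G$ up to conjugacy.

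To decide which groups are determined by their subgroup lattices is a classical problem; see the survey [1] and the monograph [2, Ch.~7]. Among solvable groups there are many exceptions. Rottlaender [3] found nonisomorphic groups of the same order with isomorphic subgroup lattices. Th\'evenaz [4] found nonisomorphic solvable groups with isomorphic Burnside rings. Kearnes and Szendrei [5] constructed arbitrarily many pairwise nonisomorphic groups with cyclic Sylow subgroups whose $n$th direct powers have the same subgroup lattice for every~$n$.

For groups far from solvable, the known theorems are positive. Suzuki [6] proved that a group with the same subgroup lattice as a perfect group is perfect and has the same order. He also showed that a simple group $G$ can be recovered from $\Sub(G\times G)$. Schmidt [7] extended the latter result to all perfect groups with trivial centre. For nonabelian simple groups the direct square is unnecessary: by the classification, they are determined by their own subgroup lattices [2, \S7.8]. This leaves the question of whether the square is needed in Schmidt's theorem, and more generally whether every perfect group is determined by its subgroup lattice. As far as we know, neither question has been answered before. Our main theorem settles both.

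\begin{Theo}
Let $p\ge359$ be a prime with $p\equiv-1\pmod{60}$. There exist pairwise nonisomorphic perfect groups $G_\lambda$, $\lambda\in\F_p$, with trivial centre, and bijections $\theta_\lambda:G_0\to G_\lambda$ with the following properties.

$(1)$ A subset $X$ of $G_0$ is a subgroup if and only if $\theta_\lambda(X)$ is a subgroup of~$G_\lambda$.

$(2)$ Two subgroups are conjugate in $G_0$ if and only if their images are conjugate in~$G_\lambda$.

$(3)$ The restriction of $\theta_\lambda$ to every metabelian subgroup is an isomorphism onto its image.
\end{Theo}

\begin{Cor}
For every $m$ there exist $m$ pairwise nonisomorphic perfect groups with trivial centre that have isomorphic subgroup lattices, the same table of marks, and isomorphic Burnside rings.
\end{Cor}

Semisimple groups form the other natural generalization of nonabelian simple groups. At the end of the paper we show that they are not determined by their subgroup lattices either, and that for them no direct power helps.

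\begin{Theo}
Let $r$ be a prime with $r\equiv1\pmod 3$. There exist pairwise nonisomorphic semisimple groups $\Gamma_1,\ldots,\Gamma_{r-1}$ such that $\Sub(\Gamma_k^{\,n})\simeq\Sub(\Gamma_l^{\,n})$ for all $k$, $l$, and~$n$.
\end{Theo}

The groups in Theorem~1 have nontrivial solvable radical, and those in Theorem~3 have a quotient of order $r$. Thus our examples do not decide the following statement, which we leave open.

\begin{Hyp}
A group that is both perfect and semisimple is determined by its subgroup lattice.
\end{Hyp}

In Theorem~1 we alter the multiplication in $G_0$ by a cocycle with values in an abelian normal subgroup $M$. The cocycle can be trivialized simultaneously on a family of small subgroups, and all remaining subgroups contain $M$. The cocycle comes from a commutator relation that does not follow from commuting pairs. Such relations were used by Saltman [8] and Bogomolov [9] in connection with Noether's problem. To exclude isomorphisms we add a coprime normal subgroup, an idea found in Pettet [10], for which we use a theorem of Bryant and Kov\'acs [11]. In Theorem~3 two groups are glued along a cyclic quotient, as in the solvable examples of [3] and~[5]. The proofs do not use the classification of finite simple groups.

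\section{Notation and preliminary results}

Groups act on the left, and ${}^gx=gxg^{-1}$. The group commutator is $\com uv=uvu^{-1}v^{-1}$, while $[u,v]$ is the product in a Lie algebra. The terms of the lower central series of $P$ are $\gamma_i(P)$. For a graded algebra $L$ we put $L_{\ge i}=\bigoplus_{j\ge i}L_j$.

We begin with three known results.

\begin{Lemma}{\rm (Lazard; see [12, Ch.~10])}
Let $L=L_1\oplus\dots\oplus L_c$ be a finite graded Lie algebra over $\F_p$, generated by $L_1$, with $c<p$. The Baker--Campbell--Hausdorff formula turns the set $L$ into a group $P$ of exponent $p$. Automorphisms of $L$ are automorphisms of $P$, and $\gamma_i(P)=L_{\ge i}$. If $u\in L_{\ge i}$ and $v\in L_{\ge j}$, then
$$uv\equiv u+v\pmod{L_{\ge i+j}},\qquad \com uv\equiv[u,v]\pmod{L_{\ge i+j+1}}.$$
\end{Lemma}

\begin{Lemma}{\rm [13, 8.2.3]}
Let a solvable group $A$ act on a group $Y$ of coprime order, and let $\ell$ be a prime. Every $A$-invariant $\ell$-subgroup of $Y$ lies in an $A$-invariant Sylow $\ell$-subgroup, and any two $A$-invariant Sylow $\ell$-subgroups are conjugate under~$C_Y(A)$.
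\end{Lemma}

\begin{Theo}{\rm [11, Theorem~1]}
Let $q$ be a prime, let $I$ be an $\F_q$-space of finite dimension at least $2$, and let $Q\le\GL(I)$. There is a $q$-group $N$ with $N/\Phi(N)=I$ such that the group induced by $\Aut(N)$ on $I$ is exactly~$Q$.
\end{Theo}

\begin{Lemma}
Let $Q\ne1$ be a perfect group. Then $Q$ acts faithfully on a group $R$ of coprime order in such a way that $R\rtimes Q$ is perfect, has trivial centre, and each of its automorphisms induces an inner automorphism of $(R\rtimes Q)/R$.
\end{Lemma}

\begin{proof}
If a prime $q$ does not divide the order of a group $X$, then the augmentation ideal of $\F_qX$ is a faithful $X$-module with no trivial submodule or quotient other than~$0$.

Choose a prime $q\nmid|Q|$, let $I$ be the augmentation ideal of $\F_qQ$, and take $N$ from Theorem~7. The kernel of $\Aut(N)\to Q$ is a $q$-group, so by the Schur--Zassenhaus theorem the action of $Q$ on $I$ lifts to $N$. The group $Q_1=N\rtimes Q$ is perfect, since $Q$ is perfect and $I$ has no nonzero trivial quotient. Choose a prime $q'\nmid|Q_1|$, and let $J$ be the augmentation ideal of $\F_{q'}Q_1$. Then $J\rtimes Q_1$ is perfect. Its centre lies in $J$ by faithfulness, and hence is trivial. Put $R=J\rtimes N$.

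An automorphism of $J\rtimes Q_1$ preserves the normal Sylow subgroup $J$. It therefore induces an automorphism $\beta$ of $Q_1$, which in turn preserves $N$. Let $\beta'$ be the resulting automorphism of $Q_1/N=Q$. By the choice of $N$, the map $\beta$ acts on $I$ as some $g\in Q$. Then $gh=\beta'(h)g$ on $I$ for all $h\in Q$, so $\beta'$ is inner.
\end{proof}

Let $M$ be a module for a group $H$, and let $f:H\times H\to M$ be a normalized $2$-cocycle. The corresponding extension $F_f$ is the set $M\times H$ with the product
$$(m,g)(m',g')=(m+gm'+f(g,g'),\,gg').$$
Let $\cS$ be a family of subgroups of $H$ closed under conjugation. We say that $f$ {\it splits coherently over} $\cS$ if there is a map $s:H\to F_f$ of the form $s(g)=(\sigma(g),g)$ such that, for every $U\in\cS$,

(a) the restriction of $s$ to $U$ is a homomorphism;

(b) every $g\in H$ has a preimage $\hat g\in F_f$ with $s({}^gu)={}^{\hat g}s(u)$ for all $u\in U$.

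\noindent In this case every integer multiple $\lambda f$ also splits coherently over $\cS$: replace $\sigma$ by $\lambda\sigma$. If $\rho:H_1\to H$ is an epimorphism, then the inflation of $f$ to $H_1$ splits coherently over $\{U\le H_1\mid\rho(U)\in\cS\}$: replace $\sigma$ by~$\sigma\rho$.

Suppose now that $M$ is an abelian normal subgroup of a group $G$ and that $H=G/M$. Write $\bar x=xM$. We denote by $G^f$ the group on the set $G$ with the product
$$x\circ y=f(\bar x,\bar y)\,xy.$$
It has $M$ as a normal subgroup, with the same quotient $H$ and the same action of $H$ on~$M$.

\begin{Lemma}
Suppose that $f$ splits coherently over $\cS$, and that every subgroup of $G$ or of $G^f$ whose image in $H$ is not in $\cS$ contains $M$. Then there is a bijection $\theta:G\to G^f$ that induces an isomorphism of the subgroup lattices and maps conjugacy classes of subgroups onto conjugacy classes. It is a homomorphism on every subgroup whose image lies in~$\cS$.
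\end{Lemma}

\begin{proof}
Put $\theta(x)=\sigma(\bar x)x$. This map permutes the elements of each coset of $M$. Hence it fixes, as a set, every subgroup containing $M$. These subgroups and their conjugacy classes are the same in $G$ and in~$G^f$.

The map $\psi:(x,(m,\bar x))\mapsto mx$ is a homomorphism from the fibre product $G\times_HF_f$ onto $G^f$, and $\theta(x)=\psi(x,s(\bar x))$. So, by (a), for each $U\in\cS$ the map $\theta$ is an isomorphism from the preimage of $U$ in $G$ onto its preimage in $G^f$. Every subgroup of either group lies in such a preimage or contains $M$. Thus both $\theta$ and $\theta^{-1}$ map subgroups to subgroups.

Finally, let $X\le G$ have image $U\in\cS$, let $g\in H$, and take $\hat g=(m,g)$ as in (b). If $\bar x=g$, then applying $\psi$ shows that $\theta({}^xX)$ is the conjugate of $\theta(X)$ by $mx$ in $G^f$. When $x$ runs through the coset $g$, so does $mx$. Hence $\theta$ maps the class of $X$ onto the class of~$\theta(X)$.
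\end{proof}

From here until the end of the proof of Theorem~1, $p$ is a prime with $p\ge359$ and $p\equiv-1\pmod{60}$. By Dickson's theorem, $\SL_2(p)$ has a subgroup $T\simeq\SL_2(5)$. Let $V_0=\F_p^2$ be its natural module, and put
$$V=V_0^4,\qquad W=V_0^2,\qquad M=\Sym^2V_0 .$$
An element of $T\setminus\{\pm1\}$ has order $3$, $4$, $5$, $6$, or $10$, and its eigenvalues have the same order. None of these numbers divides $p-1$. Therefore
\begin{equation}\tag{$*$}
\text{no element of }T\setminus\{\pm1\}\text{ fixes a line of }V\text{ or of }W.
\end{equation}
In particular, $V\rtimes T$ is a Frobenius group. The element $-1$ acts trivially on $M$. Since $V_0$ is absolutely irreducible, the space of $T$-fixed vectors in $V_0\otimes V_0$ is the line $\Lambda^2V_0$. So the $3$-dimensional module $M$ has no trivial composition factor.

\begin{Lemma}
Let $a_1,\ldots,a_{60}$ be pairwise nonproportional nonzero linear forms in a polynomial ring over $\F_p$, and let $118\le i\le p-2$. If $l_1,\ldots,l_{60}$ are linear forms with $\sum_k a_k^il_k=0$, then all $l_k$ are zero.
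\end{Lemma}

\begin{proof}
By symmetry it suffices to treat $l_1$. For $k\ge2$ choose a derivation $D_k$ with constant coefficients such that $D_ka_k=0$ and $D_ka_1=1$. The operator $D=\prod_{k\ge2}D_k^2$ has order $118$ and annihilates $a_k^il_k$ for $k\ge2$. Hence
$$0=D(a_1^il_1)=i(i-1)\cdots(i-117)\,a_1^{i-118}l_1+\kappa\,a_1^{i-117}$$
for some $\kappa\in\F_p$. The first coefficient is nonzero, so $l_1=\delta a_1$ with $\delta\in\F_p$. Since $i+1<p$, we have $D(a_1^{i+1})\ne0$. Therefore $\delta=0$.
\end{proof}

For $v\in V_0$ and $1\le k\le4$, let $v^{(k)}\in V$ have $v$ in position $k$ and zeros elsewhere.

\begin{Lemma}
There is a finite graded Lie algebra $L=L_1\oplus\dots\oplus L_{324}$ over $\F_p$, generated by $L_1$ and admitting $T$ as a group of graded automorphisms, such that $L_1=V$, $L_{324}=M$, and the following hold.

$(1)$ $[x,y]\ne0$ for all linearly independent $x,y\in V$.

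$(2)$ $[v^{(1)},v^{(3)}]+[v^{(2)},v^{(4)}]=0$ for all $v\in V_0$.

$(3)$ For all nonzero $x\in L_1$ and $w\in L_2$, the space $M$ is spanned by
$$z_i(x,w)=\bigl[(\ad x)^iw,\ (\ad x)^{320-i}w\bigr],\qquad 120\le i<160.$$
\end{Lemma}

\begin{proof}
Let $A=\bigoplus A_i$ be the symmetric algebra of $W$, and let $B=A\otimes W$. Make $B\oplus\Lambda^2B$ a Lie algebra in which $[b,b']=b\wedge b'$ and $\Lambda^2B$ is central; the exterior square is taken over $\F_p$. Multiplications by the elements of $W=A_1$ on $B$ extend to commuting derivations of this algebra. So we can form the semidirect sum
$$\mathfrak m=W\oplus B\oplus\Lambda^2B,\qquad [W,W]=0 .$$
Grade it by giving $W$ degree $1$ and $B_{i+1}=A_i\otimes W$ degree $i+1$. The group $T$ acts on $\mathfrak m$, and $-1$ acts trivially in even degrees. As in the Magnus embedding, put $\iota(a)=a+1\otimes a$ for $a\in W$. The $B$-component of $[\iota(a),\iota(a')]$ is
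$$\partial(a\wedge a')=a\otimes a'-a'\otimes a,$$
and $\partial:\Lambda^2W\to B_2$ is injective.

For $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in\F_p^3$ define a $T$-homomorphism $\pi_\alpha:V\to W$ by
$$\pi_\alpha(x_1,x_2,x_3,x_4)=(x_1+\alpha_1x_3+\alpha_2x_4,\ x_2+\alpha_2x_3+\alpha_3x_4).$$
The map $x\mapsto(\iota\pi_\alpha(x))_\alpha$ embeds $V$ in the direct sum of $p^3$ copies of $\mathfrak m$. Let $\cL=\bigoplus_{i\ge1}\cL_i$ be the subalgebra generated by $\cL_1=V$. An element $\omega\in\Lambda^2V$ has zero image in $\cL_2$ precisely when $(\Lambda^2\pi_\alpha)(\omega)=0$ for all~$\alpha$.

We first check (1) and (2) in $\cL$. With $a=(v,0)$ and $a'=(0,v)$, statement (2) is the identity
$$a\wedge(\alpha_1a+\alpha_2a')+a'\wedge(\alpha_2a+\alpha_3a')=0.$$
Suppose that $x,y\in V$ and $[x,y]=0$. The coordinates of $\pi_\alpha(x)\wedge\pi_\alpha(y)$ are polynomials in $\alpha$ of degree at most $2$, so they are zero polynomials. If $x_3=x_4=y_3=y_4=0$, then $x$ and $y$ are clearly dependent. Otherwise we may assume that $(x_3,x_4)\ne0$. The partial derivatives $(x_3,0)$, $(x_4,x_3)$, $(0,x_4)$ of $\pi_\alpha(x)$ then span a space of dimension at least $2$. So $\pi_\alpha(x)$ is not a polynomial times a constant vector. Its coordinates have degree at most $1$, and therefore have no nonconstant common factor. It follows that $\pi_\alpha(y)=h(\alpha)\pi_\alpha(x)$ for a polynomial $h$. Comparing degrees, we see that $h$ is constant, whence $y=hx$. This proves~(1).

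Now fix nonzero $x\in\cL_1$ and $w\in\cL_2$, and let $t_1,\ldots,t_{60}$ be a transversal of $\{\pm1\}$ in $T$. We claim that the elements
$$t_kz_i(x,w)\in\cL_{324},\qquad 1\le k\le60,\quad 120\le i<160,$$
are linearly independent. Let $w$ be the image of $\omega\in\Lambda^2V$. A nonzero polynomial of degree at most $3$ does not vanish on all of $\F_p^3$. Hence there is $\alpha$ for which both $a=\pi_\alpha(x)$ and $b=\partial\bigl((\Lambda^2\pi_\alpha)(\omega)\bigr)$ are nonzero. In the copy of $\mathfrak m$ indexed by $\alpha$, the coordinate of $(\ad x)^iw$ is congruent to $a^ib$ modulo $\Lambda^2B$. So the coordinate of $z_i(x,w)$ is
$$a^ib\wedge a^{320-i}b\in B_{i+2}\otimes B_{322-i}\subseteq\Lambda^2B .$$
For $120\le i<160$ these are distinct direct summands of $\Lambda^2B$, so we may fix $i$. By $(*)$, the linear forms $t_ka$ are pairwise nonproportional. Lemma~10, applied to each coordinate of $B=A\otimes W$, shows that the vectors $t_k(a^ib)=(t_ka)^i\,t_kb$ are linearly independent. The second tensor factors $t_k(a^{320-i}b)$ are nonzero, and the claim follows.

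Thus the forty elements $z_i(x,w)$ freely generate an $\F_p[T/\{\pm1\}]$-submodule of $\cL_{324}$, which is a direct summand by Maschke's theorem. Choose $\xi\in\Hom_T(\cL_{324},M)$ uniformly at random. The values $\xi(z_i(x,w))$ are then independent and uniformly distributed in $M$. They all lie in a given hyperplane with probability $p^{-40}$. There are fewer than $p^3$ hyperplanes. There are fewer than $p^{36}$ pairs $(x,w)$, since $\dim\cL_1=8$ and $\dim\cL_2\le28$. Hence there is a map $\xi$ for which these values span $M$ for every pair. Put
$$L=\cL/(\ker\xi\oplus\cL_{\ge325})$$
and identify $L_{324}$ with $M$ by means of~$\xi$.
\end{proof}

Let $P$ be the group obtained from $L$ by Lemma~5. The group $T$ acts on $P$, and $M=\gamma_{324}(P)\le Z(P)$. Put
$$E=P/\gamma_3(P),\qquad Z=\gamma_2(P)/\gamma_3(P),\qquad H=E\rtimes T.$$
For $u$ in $P$ or in $E$, let $\dot u$ be its image in $P/\gamma_2(P)=V$. We regard $M$ as an $H$-module on which $E$ acts trivially. The map
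$$\eta:V\times V\to M,\qquad \eta(x,y)=x_1y_3-x_3y_1\in\Sym^2V_0,$$
is bilinear, alternating, and $T$-equivariant. Therefore
$$f(ut,u't')=\eta(\dot u,\,t\dot u'),\qquad u,u'\in E,\quad t,t'\in T,$$
is a normalized $2$-cocycle of $H$.

Call a subgroup $U\le H$ {\it of the first kind} if $U\cap E\le Z$, and {\it of the second kind} if $U\cap E$ has order $p$ and does not lie in $Z$. Let $\cS$ consist of the subgroups of both kinds.

\begin{Lemma}
The cocycle $f$ splits coherently over $\cS$.
\end{Lemma}

\begin{proof}
We have $F_f=\widehat E\rtimes T$, where $\widehat E$ is the set $M\times E$ with the product
$$(m,u)(m',u')=(m+m'+\eta(\dot u,\dot u'),\,uu').$$
The subgroup $\widehat Z=\{(0,z)\mid z\in Z\}$ is central in $\widehat E$ and normal in $F_f$. The subgroup $\widehat K=\widehat ZT$ maps isomorphically onto $K=ZT$.

The group $H/Z=V\rtimes T$ is a Frobenius group. Hence $N_H(K)=K$, distinct conjugates of $K$ intersect in $Z$, and every subgroup of the first kind lies in a conjugate of $K$. For each conjugate $K'$ of $K$, choose a conjugate of $\widehat K$ mapping onto it, and define $s$ on $K'$ as the inverse isomorphism. These definitions agree on $Z$, since all the chosen subgroups contain $\widehat Z$. So (a) holds for subgroups of the first kind. Let $g\in H$ have a preimage $\hat g$. The subgroups ${}^{\hat g}s(K')$ and $s({}^gK')$ are conjugate in $F_f$ and have the same self-normalizing image in $H$. They are therefore conjugate under $M\,s({}^gK')$, and hence under $M$. Adjusting $\hat g$ by an element of $M$ gives~(b).

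Now let $Y\le E$ have order $p$, with $Y\not\le Z$. By Lemma~11(1),
$$N_E(Y)=C_E(Y)=YZ.$$
By $(*)$, the image of $N_H(Y)$ in $T$ lies in $\{\pm1\}$. So $|N_H(Y):YZ|\le2$. Since $\eta$ is alternating, the preimage of $YZ$ in $F_f$ is elementary abelian. In the preimage of $Y$ the subgroup $M$ has exactly $p^3$ complements, and the preimage of $N_H(Y)$ acts on them through a group of order at most $2$. As $p^3$ is odd, some complement $Y^\sharp$ is fixed.

Make such a choice for one $Y$ in each conjugacy class. For the other members of the class put $({}^gY)^\sharp={}^{\hat g}(Y^\sharp)$, where $\hat g$ is any preimage of $g$. This is well defined by the choice of $Y^\sharp$. Define $s$ on $Y$ as the inverse of $Y^\sharp\to Y$. There is no conflict, because the subgroups $Y$ meet each other and the conjugates of $K$ trivially. On the remaining elements of $H$ define $s$ to be any section.

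Let $U$ be of the second kind and $Y=U\cap E$. Either $U=Y$, or $U=Y\langle\tau\rangle$ for an involution $\tau$ with image $-1$ in $T$. In the latter case $U$ is dihedral. Every involution $\tau'$ of $H$ generates a subgroup of the first kind, so $s(\tau')$ is an involution. It is the only involution of $F_f$ above $\tau'$, since $-1$ centralizes the group $M$ of odd order. Now $Y^\sharp\langle s(\tau)\rangle$ is a subgroup mapping isomorphically onto $Y\langle\tau\rangle$, and its elements outside $Y^\sharp$ are involutions. It therefore equals $s(Y\langle\tau\rangle)$, which proves (a). Condition (b) holds for every preimage $\hat g$, by the definition of $({}^gY)^\sharp$ and the uniqueness of the involutions.
\end{proof}

\section{Perfect groups with isomorphic subgroup lattices}

This section contains the proofs of Theorem~1 and Corollary~2, followed by the construction of the semisimple groups of Theorem~3.\medskip

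\noindent{\itshape Proof of Theorem 1.} We keep the notation of Section~1. The group $Q=(P/M)\rtimes T$ is perfect, since $T$ is perfect and $-1$ inverts $P/\gamma_2(P)$. Take $R$ from Lemma~8, let $P\rtimes T$ act on $R$ through $Q$, and put
$$G_0=R\rtimes(P\rtimes T).$$
Then $M$ is normal in $G_0$, and $G_0/M=R\rtimes Q$ maps onto $H$. Inflate $f$ to $G_0/M$, and for $\lambda\in\F_p$ put $G_\lambda=(G_0)^{\lambda f}$. The required properties are established in the following steps.

$(1)$ {\sl $G_\lambda$ is perfect and has trivial centre.}

This holds for $G_\lambda/M=R\rtimes Q$ by Lemma~8, and the module $M$ has no trivial composition factor.

$(2)$ {\sl $M=O_p(G_\lambda)$, and $R$ is a normal Hall subgroup of $G_\lambda$.}

The group $Q$ acts faithfully on the $p'$-group $R$, so $O_p(R\rtimes Q)=1$. The inflated cocycle vanishes when one of its arguments lies in $R$. Hence $RM=R\times M$ is a normal subgroup of $G_\lambda$, and $R$ is characteristic in it.

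$(3)$ {\sl The subset $P$ is a Sylow $p$-subgroup $P_\lambda$ of $G_\lambda$, with product and commutator}
$$u\circ v=uv+\lambda\eta(\dot u,\dot v),\qquad \com uv_\lambda=\com uv+2\lambda\eta(\dot u,\dot v).$$
{\sl In particular, neither depends on $\lambda$ if $u$ or $v$ lies in $\gamma_2(P)$.}

The first formula is the definition of $G_\lambda$, since multiplication by an element of $M$ is addition in $L$. The second follows by comparing $u\circ v$ with $v\circ u$.

$(4)$ {\sl If the image in $H$ of a subgroup $X\le G_\lambda$ is not in $\cS$, then $M\le X''$.}

Let $U$ be this image. A Sylow $p$-subgroup of $X$ maps onto $U\cap E$, which is also not in $\cS$. Passing to this subgroup and conjugating, we may assume that $X\le P_\lambda$. Then $U\le E$, $U\not\le Z$, and $|U|>p$. We have $U\cap Z\ne1$: this is clear if $|UZ/Z|=p$, and otherwise it follows from Lemma~11(1). So $X$ contains an element $u$ with $x=\dot u\ne0$, and an element $w_0\in\gamma_2(P)$ whose component $w$ in $L_2$ is nonzero.

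Define $w_{i+1}=\com u{w_i}_\lambda$ for $i\ge0$. By (3) and Lemma~5,
$$w_i\equiv(\ad x)^iw\pmod{L_{\ge i+3}}.$$
Since $L_{\ge325}=0$, we obtain
$$z_i(x,w)=\com{w_i}{w_{320-i}}_\lambda\in X'',\qquad 120\le i<160.$$
These elements generate $M$ by Lemma~11(3).

$(5)$ {\sl There are bijections $\theta_\lambda$ with the three properties in the theorem.}

By Lemma~12, the inflation of $\lambda f$ splits coherently over the family of subgroups of $G_0/M$ whose image in $H$ lies in $\cS$. By (4), Lemma~9 applies to $G_0$ and $G_\lambda$ and gives the first two properties. Step (4) also shows that the image of a metabelian subgroup lies in $\cS$, which gives the third.

It remains to show that the groups are pairwise nonisomorphic. Suppose that $G_\lambda\simeq G_\mu$.

$(6)$ {\sl There is an isomorphism $\beta:P_\lambda\to P_\mu$ inducing the identity on $P/M$.}

By (2), an isomorphism $G_\lambda\to G_\mu$ preserves $M$ and $R$. It induces an automorphism of $R\rtimes Q$, and so, by Lemma~8, an inner automorphism of $Q$. After composing with an inner automorphism of $G_\mu$, we may assume that it induces the identity on $Q$. Now factor out $R$ and restrict to the normal Sylow $p$-subgroups.

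$(7)$ {\sl $\beta$ fixes every element of $\gamma_3(P)$.}

Since $M$ is central in $P_\mu$, step (6) gives $\beta(\com uv_\lambda)=\com uv_\mu$ for all $u,v\in P$. By (3), $\beta$ restricts to an automorphism of $\gamma_2(P)$ that fixes every $\com uv$ with $v\in\gamma_2(P)$. These commutators generate $\gamma_3(P)$.

$(8)$ $\lambda=\mu$.

Take a nonzero $v\in V_0$. By Lemma~11(2), the element
$$g=\com{v^{(1)}}{v^{(3)}}\,\com{v^{(2)}}{v^{(4)}}$$
of $P$ lies in $\gamma_3(P)$. We have $\eta(v^{(1)},v^{(3)})=v^2\ne0$ and $\eta(v^{(2)},v^{(4)})=0$. So the same product of commutators equals $g+2\lambda v^2$ in $P_\lambda$ and $g+2\mu v^2$ in $P_\mu$. The map $\beta$ sends the first element to the second. By (7) it also fixes the first, since $M\le\gamma_3(P)$. Hence $\lambda=\mu$. \qed\medskip

\noindent{\itshape Proof of Corollary 2.} By Dirichlet's theorem we may take $p\ge m$ in Theorem~1. For subgroups $X,Y$ of a group $G$, the number of fixed points of $X$ on $G/Y$ is $|G:Y|$ times the proportion of conjugates of $X$ that lie in $Y$. The maps $\theta_\lambda$ preserve orders, inclusion, and conjugacy of subgroups, so they preserve these numbers. The Burnside ring is the subring of a direct power of $\mathbb Z$ spanned by the vectors of marks of the sets $G/Y$, so it is preserved as well. \qed\medskip

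We turn to semisimple groups. Let $r$ be a prime with $r\equiv1\pmod3$, so that $r\ge7$. Put $S_1=\PSL_2(5^r)$ and $X_1=S_1\rtimes\langle\varphi_1\rangle$, where $\varphi_1$ is a field automorphism of order $r$. Since $25^r-1\equiv24\pmod r$, the prime $r$ does not divide~$|S_1|$.

\begin{Lemma}
Let $C$ be a $\{2,3,r\}$-group that is a quotient of a subgroup of $X_1^n$. Then $C=C_0\times C_1$, where the exponent of $C_0$ divides $|S_1|$ and $C_1$ is an elementary abelian $r$-group.
\end{Lemma}

\begin{proof}
Let $\ell\in\{2,3\}$. The automorphism $\varphi_1$ centralizes the subgroup $\PSL_2(5)$, whose index $5^{r-1}(1+25+\dots+25^{r-1})$ in $S_1$ is prime to $6$. By Lemma~6, $\varphi_1$ centralizes every $\ell$-subgroup of $S_1$ that it normalizes. By Sylow's theorem, the same holds for every subgroup of order $r$ in~$X_1$.

Let $C$ be a quotient of $Y\le X_1^n$. Then $Y=Y_0\rtimes A$, where $Y_0=Y\cap S_1^n$ and $A$ is an elementary abelian $r$-group. By Lemma~6, $A$ normalizes a Sylow $\ell$-subgroup of $Y_0$. Applying the previous paragraph in each coordinate, we see that $A$ centralizes this subgroup. The image $C_0$ of $Y_0$ is a $\{2,3\}$-group, so it is generated by the images of these two Sylow subgroups. It therefore commutes with the image $C_1$ of~$A$.
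\end{proof}

\noindent{\itshape Proof of Theorem 3.} By Dirichlet's theorem there is a prime $q\nmid|X_1|$ that is a primitive root modulo every prime $\ell\ge5$ dividing $|X_1|$. If such an $\ell$ divided $q^{2r}-1$, then $\ell-1$ would divide $2r$, and so $\ell=2r+1$. This is impossible, because $3$ divides $2r+1$. Put $S_2=\PSL_2(q^r)$ and $X_2=S_2\rtimes\langle\varphi_2\rangle$, where $\varphi_2$ is a field automorphism of order $r$. The common prime divisors of $|X_1|$ and $|X_2|$ are then $2$, $3$, and~$r$.

Let $\nu_i:X_i\to\mathbb Z/r\mathbb Z$ be the homomorphism with $\nu_i(\varphi_i)=1$. For $1\le k\le r-1$ put
$$\Gamma_k=\{(x,y)\in X_1\times X_2\mid\nu_1(x)=k\nu_2(y)\}.$$
These groups lie between $S_1\times S_2$ and $\Aut(S_1\times S_2)=\Aut(S_1)\times\Aut(S_2)$, so they are semisimple with socle $S_1\times S_2$. An isomorphism $\Gamma_k\to\Gamma_l$ is therefore conjugation by an automorphism of the socle. The outer automorphism groups of $S_1$ and $S_2$ are abelian, so $\Gamma_k$ is normal in $\Aut(S_1\times S_2)$. Hence $\Gamma_k\simeq\Gamma_l$ only for $k=l$.

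Fix $k$ and $n$, and choose an integer $e$ with $e\equiv k\pmod r$ and $e\equiv1\pmod{|S_1|}$. Since $e$ is prime to $|X_1|$, the map $x\mapsto x^e$ permutes the elements of every subgroup of $X_1^n$. So
$$\theta(x,y)=(x^e,y)$$
is a permutation of $X_1^n\times X_2^n$, and $\theta(\Gamma_1^{\,n})=\Gamma_k^{\,n}$.

Let $U\le X_1^n\times X_2^n$ have projections $Y_1$ and $Y_2$. By Goursat's lemma there are epimorphisms $\rho_i:Y_i\to C$ such that
$$U=\{(x,y)\in Y_1\times Y_2\mid\rho_1(x)=\rho_2(y)\}.$$
The group $C$ is a $\{2,3,r\}$-group. By Lemma~13, the map $\varepsilon:z\mapsto z^e$ is an automorphism of $C$. Since $\rho_1(x^e)=\varepsilon\rho_1(x)$, we get
$$\theta(U)=\{(x,y)\in Y_1\times Y_2\mid\rho_1(x)=\varepsilon\rho_2(y)\},$$
which is a subgroup. The inverse of $\theta$ is a power of $\theta$, so it also maps subgroups to subgroups. Thus $\theta$ induces an isomorphism $\Sub(\Gamma_1^{\,n})\to\Sub(\Gamma_k^{\,n})$. \qed

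\end{document}
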